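\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newenvironment{proof*}{\vskip 2mm\noindent {}}{\hfill$\Box$\vskip 2mm}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tg}{\tilde g}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\pagestyle{plain}

\title{A short proof of the Pau--Thomas theorem on the decrease of
bounded holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pau and Thomas determined how fast a bounded holomorphic function must
decrease along a separated sequence in order to vanish identically, for
two families of classes of sequences defined by counting points in Stolz
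angles. We give a short proof of their theorem, in full generality and
for every aperture. All the examples are read off from one symmetric
Cantor set, whose generations have exactly prescribed total lengths.
\end{abstract}

\maketitle

\section{Definitions and earlier results}

Write $\D$ for the open unit disk, $\T$ for its boundary, and $H^\infty$
for the space of bounded holomorphic functions on $\D$. This note concerns
how small a nonzero $f\in H^\infty$ can be along a sequence
$a=\{a_k\}\subset\D$. A Nevanlinna function is a quotient of bounded
functions, so the answer is the same for the Nevanlinna class. The subject
is surveyed in \cite{EE}.

The pseudo-hyperbolic distance $d(z,z'):=|z-z'|/|1-\bar z z'|$ satisfies
\begin{equation}\label{identity}
1-d(z,z')^2=\frac{(1-|z|^2)(1-|z'|^2)}{|1-\bar z z'|^2}.
\end{equation}
We call $a$ \emph{separated} if $d(a_j,a_k)\ge\delta$ for some
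$\delta\in(0,1)$ and all $j\ne k$, and \emph{Blaschke} if
$\sum_k(1-|a_k|)<\infty$. An arbitrary aperture $\alpha>0$ is fixed
throughout, and the Stolz angle at $\zeta\in\T$ is
\[
\Gamma(\zeta):=\{z\in\D:\ |\zeta-z|<(1+\alpha)(1-|z|)\}.
\]
The length of a set $X\subset\T$ is denoted by $|X|$, and the integer part
of a real number $x$ by $[x]$.

\begin{definition}
Let $g:[0,1)\to(0,1]$ be nonincreasing, with $g(r)\to0$ as $r\to1$. A
sequence $a$ \emph{admits} $g$ if some $f\in H^\infty\setminus\{0\}$
satisfies $|f(z)|\le g(|z|)$ for all $z\in a$. If no member of a class of
sequences admits $g$, then $g$ is an \emph{essential minorant} for that
class. We put
\[
\tg(n):=\log\frac1{g(1-2^{-n})},\qquad n\in\Z_+=\{0,1,2,\dots\}.
\]
\end{definition}

The sequence $\tg(n)$ is nondecreasing and tends to infinity. In series
involving $1/\tg(n)$, the finitely many terms with $\tg(n)=0$ are omitted.

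Two results form the background; neither is used in our proof. The first
is found in Hayman \cite{Ha}, and the second is due to Lyubarskii and Seip
\cite{LS}.

\begin{theorem*}[A]
The zero function is the only $f\in H^\infty$ with $f(a_k)\to0$ precisely
when the non-tangential accumulation points of $a$ form a subset of $\T$
of positive length.
\end{theorem*}

\begin{theorem*}[B]
The essential minorants for the class of separated non-Blaschke sequences
are the functions $g$ with $\sum_n1/\tg(n)<\infty$.
\end{theorem*}

\section{The theorem of Pau and Thomas}

To interpolate between these two situations, Pau and Thomas \cite{PT}
measure the size of a sequence $a$ by
\[
\phi_a(\zeta):=\#\bigl(a\cap\Gamma(\zeta)\bigr),\qquad
m_a(n):=\bigl|\{\zeta\in\T:\ \phi_a(\zeta)\ge n\}\bigr|.
\]

\begin{definition}
For nonincreasing sequences $\{v_n\}_{n\ge0}$, $\{w_n\}_{n\ge0}$ of
nonnegative numbers with $\sum v_n=\sum w_n=\infty$, put
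\begin{align*}
\cS_w&:=\Bigl\{a\text{ separated}:\ \sum_n w_n\,m_a(n)=\infty\Bigr\},\\
\cL_v&:=\Bigl\{a\text{ separated}:\
\liminf_{n\to\infty}m_a(n)/v_n>0\Bigr\}.
\end{align*}
\end{definition}

Such sequences $v$, $w$ are automatically bounded and strictly positive.
Constant $w$ gives the class in Theorem B, and constant $v$ gives the
separated sequences satisfying the condition in Theorem A. We shall prove
the main result of \cite{PT}:

\begin{theorem}[Pau--Thomas]\label{main}
Let $g$, $v$, $w$ be as above.
\begin{enumerate}
\item The function $g$ is an essential minorant for $\cS_w$ exactly when
\[
\sum_n\frac{w_n}{\tg(n)}<\infty .
\]
\item The function $g$ is an essential minorant for $\cL_v$ exactly when
\[
\limsup_{n\to\infty,\ n\notin E}\ \tg([n/C])\,v_n=\infty
\]
for all integers $C\ge1$ and all $E\subset\Z_+$ with
$\sum_{n\in E}v_n<\infty$.
\end{enumerate}
\end{theorem}

Replacing $g$ by $g/e$ adds $1$ to $\tg$. This affects neither the two
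conditions nor the property of admitting $g$ (replace $f$ by $f/e$). We
therefore assume from now on that $\tg\ge1$.

Both parts follow from an upper bound for $m_a$ (Lemma \ref{upper}) and a
matching example (Lemma \ref{cantor}). Besides the basic facts on Blaschke
products, we quote only the Hardy--Littlewood maximal theorem, in the
following textbook form (see \cite[Ch.~I, Theorem 5.1]{Ga}, where it is
written for the half-plane).

\begin{theorem*}[C]
If $h\ge0$ is harmonic in $\D$ and $h^*(\zeta):=\sup_{\Gamma(\zeta)}h$,
then $|\{h^*\ge\lambda\}|\le c_\alpha h(0)/\lambda$ for all $\lambda>0$,
where $c_\alpha$ depends only on $\alpha$.
\end{theorem*}

\section{A harmonic majorant away from the zeros}

The next lemma is due to Nicolau, Pau and Thomas \cite{NPT}. We prove it
with a kernel that appears in \cite[Section 3]{BNT}.

\begin{lemma}\label{major}
Let $f\in H^\infty\setminus\{0\}$ satisfy $|f|\le1$, let $\{z_j\}$ be its
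zeros, and let $\eta>0$. There is a harmonic function $h\ge0$ on $\D$ such
that $\log(1/|f(z)|)\le h(z)$ whenever $d(z,z_j)\ge\eta$ for all $j$.
\end{lemma}

\begin{proof}
List the zeros with multiplicity. They form a Blaschke sequence, and
$|f(z)|=|f_1(z)|\prod_jd(z,z_j)$ with $f_1$ holomorphic, zero-free and
bounded by $1$. If $d(z,z_j)\ge\eta$, then the inequality $\log t\le t-1$
at $t=d(z,z_j)^{-2}$, followed by \eqref{identity}, gives
\[
2\eta^2\log\frac1{d(z,z_j)}\le1-d(z,z_j)^2
\le(1-|z_j|^2)\,\Re\frac{1+\bar z_jz}{1-\bar z_jz}.
\]
Hence we may take
\[
h(z):=\log\frac1{|f_1(z)|}+\frac1{2\eta^2}\sum_j(1-|z_j|^2)\,
\Re\frac{1+\bar z_jz}{1-\bar z_jz}.
\]
The series converges locally uniformly by the Blaschke condition.
\end{proof}

\section{Proof of sufficiency}

\begin{lemma}\label{upper}
If a separated sequence $a$ admits $g$, there are $A>0$, an integer
$C\ge1$ and a summable sequence $\eps_n\ge0$ such that
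\begin{equation}\label{bound}
m_a(n)\le\frac A{\tg([n/C])}+\eps_n,\qquad n\in\Z_+ .
\end{equation}
\end{lemma}

\begin{proof}
Choose $f\not\equiv0$ with $|f|\le1$ on $\D$ and $|f(z)|\le g(|z|)$ on
$a$. Let $\delta$ be a separation constant for $a$, and let $h$ be given
by Lemma \ref{major} with $\eta=\delta/2$.

Let $b$ consist of the points $z\in a$ with $d(z,z_j)<\delta/2$ for some
zero $z_j$ of $f$. Each zero contributes at most one such $z$, and
$1-|z|\le6(1-|z_j|)$ by \eqref{identity}. So $b$ is Blaschke. Since
$|\{\zeta:z\in\Gamma(\zeta)\}|\le2\pi(1+\alpha)(1-|z|)$, the function
$\phi_b$ is integrable. Thus $\eps_n:=|\{2\phi_b\ge n\}|$ is summable.

For $l\ge0$, the points of $a\cap\Gamma(\zeta)$ with
$2^{-l-1}<1-|z|\le2^{-l}$ lie within $(1+\alpha)2^{-l}$ of $\zeta$, and
their mutual Euclidean distances are at least $\delta2^{-l-1}$. Comparing
areas, their number is at most an integer $N=N(\alpha,\delta)\ge1$. So
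$\Gamma(\zeta)$ contains at most $Nk$ points of $a$ with $1-|z|>2^{-k}$.

Put $C:=2N$ and $k:=[n/C]$, and suppose that
$\phi_a(\zeta)\ge n>2\phi_b(\zeta)$. Then $\Gamma(\zeta)$ contains more
than $n/2\ge Nk$ points of $a\setminus b$. One of them satisfies
$1-|z|\le2^{-k}$, whence
\[
h^*(\zeta)\ge h(z)\ge\log\frac1{|f(z)|}\ge\log\frac1{g(|z|)}\ge\tg(k).
\]
Therefore $m_a(n)\le|\{h^*\ge\tg(k)\}|+\eps_n$, and Theorem C gives
\eqref{bound}.
\end{proof}

\begin{proof*}{\it Proof of sufficiency in Theorem \ref{main} (1).}
Assume that the series converges, and let $a$ be a separated sequence
admitting $g$. By \eqref{bound} and $w_n\le w_{[n/C]}$,
\[
\sum_nw_n\,m_a(n)\le AC\sum_k\frac{w_k}{\tg(k)}+w_0\sum_n\eps_n<\infty ,
\]
so $a\notin\cS_w$.
\end{proof*}

\begin{proof*}{\it Proof of sufficiency in Theorem \ref{main} (2).}
Suppose that $a\in\cL_v$ admits $g$, and choose $c>0$ with
$m_a(n)\ge2cv_n$ for large $n$. The set $E:=\{n:\eps_n\ge cv_n\}$
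satisfies $\sum_{n\in E}v_n<\infty$. For large $n\notin E$, \eqref{bound}
gives $\tg([n/C])\,v_n\le A/c$, so the condition in (2) fails.
\end{proof*}

\section{Proof of necessity}

\begin{lemma}\label{cantor}
Let $\{v_n\}_{n\ge0}$ be positive and nonincreasing. Suppose that there
are $A>0$, an integer $C\ge1$ and a set $E\subset\Z_+$ such that
\[
\sum_{n\in E}v_n<\infty,\qquad \tg([n/C])\,v_n\le A\quad(n\notin E).
\]
Then some separated sequence $a$ admits $g$ and satisfies
$\liminf_n m_a(n)/v_n>0$.
\end{lemma}

\begin{proof}
After scaling $v$ and $A$ we may assume that $v_0\le1$. Put
\[
\beta:=\min(\alpha,1),\qquad u_k:=v_{2Ck},\qquad y_k:=2^{-k}u_k ,
\]
so that $y_{k+1}\le y_k/2$.

Generation $0$ consists of one closed arc of $\T$, of length $\beta y_0$.
Generation $k+1$ is obtained by keeping, at each of the two ends of every
arc of generation $k$, a closed subarc of length $\beta y_{k+1}$. Thus
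generation $k$ consists of $2^k$ non-overlapping arcs, and their union
$K_k$ has length $\beta u_k$. Let $\mu$ be the natural probability measure
on the Cantor set $\bigcap_kK_k$, obtained by choosing the left or right
subarc with probability $1/2$ at each step. Every arc $I$ of generation
$k$ has $\mu(I)\ge2^{-k}$.

For each $k\ge1$, cut each arc $I$ of generation $k$ into $4C$ equal
parts. Place \emph{above $I$} the $4C$ points $(1-y_k)\xi$, where $\xi$
runs over the midpoints of these parts. Let $a$ be the set of all these
points. By the triangle inequality,
\begin{equation}\label{above}
|\zeta-z|<(1+\beta)y_k\qquad\text{if $\zeta\in I$ and $z$ is above $I$.}
\end{equation}

\smallskip
\emph{The sequence is separated.} Let $z\ne z'$ be points of generations
$k\le k'$. If $k<k'$, their moduli differ by at least $y_k/2$. If $k=k'$,
their common modulus is at least $1/2$, and the angle between them is at
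least $\beta y_k/(4C)$. In both cases $|z-z'|\ge\beta y_k/(4\pi C)$. Since
$|1-\bar zz'|\le2y_k+|z-z'|$, we get $1/d(z,z')\le1+8\pi C/\beta$.

\smallskip
\emph{The sequence is large.} If $\zeta\in K_k$, then by \eqref{above}
each of the generations $1,\dots,k$ has at least $4C$ points in
$\Gamma(\zeta)$, so $\phi_a(\zeta)\ge4Ck$. For $n\ge2C$ and
$k:=[n/(2C)]$ we have $2Ck\le n\le4Ck$, and hence
\[
m_a(n)\ge|K_k|=\beta v_{2Ck}\ge\beta v_n .
\]

\smallskip
\emph{The sequence admits $g$.} The function
$H(z):=\int\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta)$ is holomorphic in $\D$
and has positive real part. If $z$ is above an arc $I$ of generation $k$,
then \eqref{above} and $\beta\le1$ give
\begin{equation}\label{poisson}
\Re H(z)\ge\int_I\frac{1-|z|^2}{|\zeta-z|^2}\,d\mu(\zeta)
\ge\frac{2^{-k}y_k}{(2y_k)^2}=\frac1{4u_k}.
\end{equation}
Call generation $k$ \emph{exceptional} if $2Ck\in E$ or $u_k<2^{-k}$. The
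sum of $1-|z|$ over the points of generation $k$ equals $4Cu_k$, and the
sum of $u_k$ over the exceptional $k$ is at most
$\sum_{n\in E}v_n+\sum_k2^{-k}<\infty$. So there is a Blaschke product $B$
vanishing at all points of the exceptional generations. If $z$ belongs to
any other generation $k$, then $1-|z|=y_k\ge2^{-2k}$ and $2Ck\notin E$.
The hypothesis at $n=2Ck$ and \eqref{poisson} give
\[
\log\frac1{g(|z|)}\le\tg(2k)\le\frac A{u_k}\le4A\,\Re H(z).
\]
Thus $f:=Be^{-4AH}\in H^\infty\setminus\{0\}$ satisfies
$|f(z)|\le g(|z|)$ for all $z\in a$.
\end{proof}

\begin{proof*}{\it Proof of necessity in Theorem \ref{main} (1).}
Suppose that $\sum_nw_n/\tg(n)=\infty$. Apply Lemma \ref{cantor} with
$v_n=1/\tg(n)$, $A=C=1$ and $E=\emptyset$. The resulting sequence admits
$g$, and it belongs to $\cS_w$ because $\liminf_n m_a(n)\tg(n)>0$.
\end{proof*}

\begin{proof*}{\it Proof of necessity in Theorem \ref{main} (2).}
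If the condition fails for some $C$ and $E$, then $\tg([n/C])\,v_n$ is
bounded outside $E$. Lemma \ref{cantor} provides a member of $\cL_v$
admitting $g$.
\end{proof*}

\section{Comparison with earlier proofs}

The idea behind Lemma \ref{upper} is that of \cite{PT}: set aside the
points near the zeros, majorize $\log(1/|f|)$ by a harmonic function, and
apply the maximal theorem. Here the points set aside simply contribute the
term $\eps_n$ in \eqref{bound}. This makes it unnecessary to reformulate
the problem for harmonic functions, to prove that $\cS_w$ is stable under
removal of Blaschke sequences, or to introduce the enlarged classes
$\cL'_v$ of \cite{PT}.

The main simplification is Lemma \ref{cantor}. The use of the Poisson
integral of a Cantor-type measure comes from \cite{LS}, and the use of a
Blaschke product at exceptional points from \cite{PT}; symmetric Cantor
sets are classical. Related examples appear in \cite[Lemma 4.3]{EE} (see
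also \cite[Lemma 4.1]{ET}). Borichev and Lyubarskii return to the weighted
classes in \cite[Section 7]{BL}. Their examples come from a construction
designed for Korenblum type spaces \cite[Section 5]{BL}, which is governed
by several successively regularized integer sequences. We know of no
earlier proof of part (2) other than that of \cite{PT}.

In \cite{PT} the arcs are dyadic and the points lie on the circles
$1-|z|=2^{-k}$, so each step can only keep or halve the total length. One
must then regularize $\log_2\tg$ to an integer sequence with increments
$0$ or $1$, and prove that the levels where it lags behind form a Blaschke
sequence. Part (2) further requires an auxiliary minorant, a second
Blaschke correction, and a thickening of the sequence controlled by
Harnack's inequality.

In Lemma \ref{cantor} the total lengths are prescribed exactly and the
radii adapt to them, so these steps disappear. The only cost is that a
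non-exceptional generation $k$ lies at a distance from $\T$ between
$2^{-2k}$ and $2^{-k}$. This is paid for by sampling $v$ at the multiples
of $2C$ and placing $4C$ points above each arc.

\end{document}
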